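# Calculation of Lyapunov Exponents at Finite Precision

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lyapunov exponents can depend discontinuously on the equations of motion, so a method that is exact on paper may be wrong by a finite amount however small the numerical errors. We give cubic differential equations, in bounded variables, that yield the whole spectrum in any dimension without rescaling or reorthogonalization. We bound their error for all times under arbitrary numerical errors of size $\eta$, assuming only that the linearized equations have bounded coefficients. The long-time error is at most the amount by which a perturbation of size $O(\sqrt\eta)$ can raise the sums of leading exponents. No method can guarantee less than half the corresponding amount at size $\eta$. For integrally separated systems the error is $O(\eta)$. For the sum of the positive exponents of a Hamiltonian system, the symplectic structure gives a further bound without the square root. In one degree of freedom the method adds a single term to the equations of Habib and Ryne.

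---

The Lyapunov exponents are the standard measure of chaos, and for almost all systems of physical interest they must be found numerically. There are three obstacles: (1) separation vectors grow exponentially, (2) they align with one another, and (3) the exponents need not be continuous functions of the system. The conventional remedy for the first two is repeated rescaling and reorthogonalization [1]. Habib and Ryne [2] removed both analytically for Hamiltonian systems with one degree of freedom, and equations serving the same purpose are now available in any dimension [3]. Most recently, Shah and Tiomkin [4] used a Riccati equation to obtain the sums of the positive and of the negative exponents, though not the individual ones.

All these methods are exact for the coefficients they are given, and so they inherit the third obstacle. In the absence of uniform hyperbolicity, arbitrarily small errors can reduce the exponents of an area-preserving system to zero [5]. Accordingly, the infinite-time error bounds known to us assume integral separation, or a variant of it that makes the exponents continuous [6]. Small *random* perturbations are known to be harmless in the limit [7], but truncation errors are not random. Averaging over windows of fixed length avoids the discontinuity at the price of a bias, which can be extrapolated away when the spectrum is simple [8].

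In this Letter we give a deterministic method that overcomes all three obstacles, with an error bound valid for every system with bounded coefficients. Some ingredients are known. Our equation is a Riccati equation of Kalman filter type [9], and a constant shift with a small regularization has been used to count exponents [10]. What is new is a feedback law for the shift, which selects any desired number of exponents, and the error analysis. We describe the method, prove the bound, specialize to Hamiltonian systems, and give two applications.

Let the deviations from a fiducial trajectory of an $n$-dimensional system obey

$$\frac{d\mathbf Z}{dt}=A(t)\mathbf Z. \tag{1}$$

We assume that $A$ is measurable and bounded, and choose the unit of time so that $\|A(t)\|\le1$ in the operator norm. Throughout, $C$ denotes constants that depend only on $n$. Scalars stand for multiples of the identity, and symmetric matrices are ordered as quadratic forms.

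Let $M(t,r)$ be the propagator of (1), and fix $k$ with $1\le k<n$. The norm of $\wedge^kM$, the matrix of $k\times k$ minors, is the product of the $k$ largest singular values of $M$. For a positive integer $T$, put

$$G(t,r)=\|\wedge^kM(t,r)\|,\qquad \Lambda_k(T)=\frac1T\log G(T,0). \tag{2}$$

This is the sum of the $k$ largest finite-time exponents. The individual exponents are the differences $\Lambda_k-\Lambda_{k-1}$, where $\Lambda_0=0$ and $\Lambda_n$ is the time average of $\operatorname{tr}A$.

Habib and Ryne evolve the logarithm of $MM^T$. We start instead from the equation for $\rho=MM^T(1+MM^T)^{-1}$, whose eigenvalues lie between 0 and 1 like occupation numbers, and make two changes. A chemical potential $s$ holds the total occupation near $k$. A weak damping keeps every level from becoming completely full or empty. Given a tolerance $0<\eta\le1/(100n)$, set

$$\delta=10\eta,\qquad s=4(\operatorname{tr}\rho-k),\qquad B=A-s,$$

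and solve

$$\begin{aligned}
\frac{d\rho}{dt}&=(1-\rho)B\rho+\rho B^T(1-\rho)+\delta(1-2\rho),\\
\frac{dL}{dt}&=\operatorname{tr}(B\rho)+ks,
\end{aligned}\tag{3}$$

with $\rho(0)=k/n$ and $L(0)=0$. The estimate of $\Lambda_k(T)$ is $L(T)/T$. Only matrix products and traces occur, and degenerate exponents cause no singularity.

By a *numerical solution* we mean any absolutely continuous pair $(\rho,L)$, with $\rho$ symmetric, that satisfies each equation in (3) up to a residual of norm at most $\eta$. The residuals may be correlated in any way with the past and future of the system. This covers errors of size $\eta/n$ in $A$. It also covers time steps of length $h\le1$ with local error, including roundoff, at most $\eta h/C$: one adds a linearly increasing share of the local error to the exact solution over each step. We allow $\rho(0)$ to be any point of the region

$$\eta\le\rho\le1-\eta,\qquad|\operatorname{tr}\rho-k|\le3/8, \tag{4}$$

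and write $P=\rho(1-\rho)^{-1}$ and $\gamma=1+\|\log P(0)\|$. Thus $\gamma\le C$ for the standard initial condition, and $\gamma\le C\log(1/\eta)$ always.

The error is controlled by either of two properties of the true system:

$$\omega(\epsilon)=\sup_{\|E(t)\|\le\epsilon}\Lambda_k(T;A+E)-\Lambda_k(T;A),\qquad
K_j=\max_{j<l\le T}\frac{G(l,j)\,G(j,0)}{G(l,0)}. \tag{5}$$

The first is the largest *increase* that a perturbation of size $\epsilon$ can produce. The second, with $j$ and $l$ integers, measures cancellation between the growth before and after time $j$. Our main result is the following.

*Every numerical solution remains in the region (4), and for every $T$,*

$$\left|\frac{L(T)}T-\Lambda_k(T)\right|\le\min\left\{\omega(C\sqrt\eta),\ \frac1{2T}\sum_{j=0}^{T-1}\log(1+C\eta K_j^2)\right\}+C\eta+\frac{C\gamma}T. \tag{6}$$

The collapse of exponents described in [5] is a decrease, and it does not enter $\omega$. Some dependence on $\omega$ is unavoidable. A method that is handed $A$, with the true coefficients known only to within $\eta$, gives one answer for $A$ and for all the systems $A+E$ with $\|E\|\le\eta$. Its worst error among them is therefore at least $\omega(\eta)/2$. Also, $E=\epsilon$ shows that $\omega(\epsilon+\epsilon')\ge\omega(\epsilon')+k\epsilon$, so the term $C\eta$ can be absorbed into $\omega$. In this sense (6) is optimal near every system, up to a doubling of the number of digits carried.

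The second bound gives rates. If the time averages of $K_j^{2\alpha}$ are bounded for some $0<\alpha\le1$, the long-time error is $O(\eta^\alpha)$, since $\log(1+x)\le x^\alpha/\alpha$. An integrally separated system is reduced to a separated diagonal one by a bounded change of variables with bounded inverse [11]. Then $G$ is multiplicative up to constants, the $K_j$ are bounded, and the error is $O(\eta)$.

We prove (6) in four steps, the first of which establishes (4). Let $R(t)$ be the residual in the equation for $\rho$, and put $f=\operatorname{tr}\rho-k$. As long as $0<\rho<1$ and $|f|\le1/2$, we have $\|B\|\le3$. We also have $\operatorname{tr}\rho(1-\rho)\ge|f|/2$, because $x(1-x)$ is at least half the distance from $x\in[0,1]$ to the integers. For $3/8\le f\le1/2$ it follows that

$$\dot f\le2(1-4f)\operatorname{tr}\rho(1-\rho)+11n\eta\le-\tfrac3{16}+\tfrac{11}{100}<0.$$

When the smallest eigenvalue $x$ of $\rho$ is at most $\eta$,

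$$\dot x\ge-6x+\delta(1-2x)-\eta>0.$$

Negative $f$ and the largest eigenvalue are treated in the same way, so the solution cannot leave (4).

Order the eigenvalues of $\rho$ as $x_1\ge\dots\ge x_n$. By (4), both $\sum_{i\ge k}x_i$ and $\sum_{i\le k+1}(1-x_i)$ are at least $5/8$. The eigenvalues $p_i$ of $P$ therefore satisfy

$$\eta\le p_i\le1/\eta,\qquad p_k\ge\frac1{2n},\qquad p_{k+1}\le2n. \tag{7}$$

From now on we regard $s(t)$ and $R(t)$ as given functions of time. Put $Q_\pm=\delta\pm R$, so that $9\eta\le Q_\pm\le11\eta$. Since $\dot P=(1+P)\dot\rho(1+P)$,

$$\begin{aligned}
\dot P&=BP+PB^T+\delta(1-P^2)+(1+P)R(1+P)\\
&=(B+R)P+P(B+R)^T+Q_+-PQ_-P.
\end{aligned}\tag{8}$$

The derivative of $\log\det(1+P)$ is $2\operatorname{tr}B\rho-\operatorname{tr}Q_-P+\operatorname{tr}Q_+$. Hence $|L(T)-\Phi|\le C(\eta T+\gamma)$, where

$$\Phi=\tfrac12\log\det(1+P(T))+\int_0^T\left(\tfrac12\operatorname{tr}Q_-P+ks\right)dt. \tag{9}$$

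The second step introduces a mirror calculation, in which every error has the opposite sign. Let $P_*$ solve (8) with the same $s(t)$ and the same initial value, but with $-R$ in place of $R$. Starred quantities refer to this solution, for which $Q_+$ and $Q_-$ are exchanged.

Because $(1+P)^2\le2(1+P^2)$, both solutions obey

$$8\eta-12\eta P^2\le\dot P-BP-PB^T\le12\eta-8\eta P^2.$$

For $\Delta=2P-P_*$ this gives

$$\dot\Delta-B\Delta-\Delta B^T\ge4\eta-24\eta P^2+8\eta(2P-\Delta)^2\ge-16\eta(P\Delta+\Delta P).$$

Since $\Delta(0)>0$, variation of constants shows that $\Delta\ge0$. Exchanging the roles of the two solutions, we find that $P_*$ exists for all time and

$$P/2\le P_*\le2P. \tag{10}$$

In particular, $P_*$ satisfies (7) with each bound relaxed by a factor of two.

The third step shows that the two calculations cannot both underestimate the growth:

$$\Phi+\Phi_*\ge2T\Lambda_k(T)-C\gamma. \tag{11}$$

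Let $Y(t)=e^{-2\int_t^Ts}M(T,t)^TM(T,t)$, so that $\dot Y=-B^TY-YB$ and $Y(T)=1$. Define

$$U=(Y^{-1}+P)^{-1},\qquad V=(P^{-1}+Y)^{-1}=P-PUP,\qquad\Gamma=PU.$$

When $\psi=\log\det(1+PY)$ is differentiated, the terms containing $B$ cancel and leave

$$\dot\psi=2\operatorname{tr}R\Gamma+\operatorname{tr}Q_+U+\operatorname{tr}Q_-V-\operatorname{tr}Q_-P.$$

Consequently,

$$2\Phi=\psi(0)+2k\int_0^Ts\,dt+\int_0^T\left(2\operatorname{tr}R\Gamma+\operatorname{tr}Q_+U+\operatorname{tr}Q_-V\right)dt. \tag{12}$$

Keeping only the $k$ largest eigenvalues of $P(0)Y(0)$ shows that the first two terms add to at least $2T\Lambda_k(T)-k\gamma$. Now add (12) to its mirror image and discard the positive terms in $U_*$ and $V_*$. As $Q_\pm\ge9\eta$, Eqn. (11) will follow from

$$2\left|\operatorname{tr}R(\Gamma-\Gamma_*)\right|\le\eta\,(\operatorname{tr}U+\operatorname{tr}V). \tag{13}$$

To verify (13), put $X=Y^{1/2}PY^{1/2}$ and $\theta=X(1+X)^{-1}$. Then

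$$U=Y^{1/2}(1-\theta)Y^{1/2},\qquad V=Y^{-1/2}\theta Y^{-1/2},\qquad\Gamma=Y^{-1/2}\theta Y^{1/2}.$$

Inversion reverses matrix inequalities, so (10) gives

$$X(2+X)^{-1}\le\theta_*\le2X(1+2X)^{-1}.$$

Each of these bounds differs from $\theta$ by at most $X(1+X)^{-2}=\theta(1-\theta)$. Thus $\theta-\theta_*=D\Theta D$, where $D^2=\theta(1-\theta)$ and $\|\Theta\|\le1$. By the Cauchy–Schwarz inequality,

$$\left|\operatorname{tr}R(\Gamma-\Gamma_*)\right|\le\eta\left(\operatorname{tr}Y^{-1}D^2\right)^{1/2}\left(\operatorname{tr}YD^2\right)^{1/2}\le\eta\,(\operatorname{tr}V\operatorname{tr}U)^{1/2},$$

where we used $D^2\le\theta$ and $D^2\le1-\theta$. This proves (13), and with it (11).

The fourth step bounds $\Phi$ from above. The argument uses only (8), the boundedness of $s$, and the relaxed form of (7), so it applies equally to $\Phi_*$. Define

$$\Sigma(t)=z(t)\wedge^kP(t),\qquad z(t)=\exp\int_0^t(\operatorname{tr}Q_-P+2ks)\,dt'.$$

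By (7), $\det(1+P)\le Cp_1\cdots p_k$. Therefore

$$e^{2\Phi}\le C\|\Sigma(T)\|,\qquad\|\Sigma(0)\|\le e^{k\gamma}. \tag{14}$$

For a matrix $E$, let $\hat E$ be the derivative of $\wedge^k(1+hE)$ at $h=0$. Eqn. (8) becomes

$$\dot\Sigma=(\hat A+\hat R)\Sigma+\Sigma(\hat A+\hat R)^T+N, \tag{15}$$

with

$$N=z\,\frac{d}{dh}\left[\wedge^k(P+hQ_+)+\det(1+hQ_-P)\wedge^k(P^{-1}+hQ_-)^{-1}\right]_{h=0}.$$

Exterior powers are monotone on positive matrices, and $\det(X)\wedge^kX^{-1}$ is $\wedge^{n-k}X$ written in the complementary basis. Hence $N$ is linear in $Q_\pm$ and positive when they are positive. It can only increase if both are replaced by $11\eta$.

Work in an eigenbasis of $P$, label the basis of $\wedge^k$ by sets $I$ of $k$ indices, and write $p_I=\prod_{i\in I}p_i$. Then

$$N\le11\eta z\operatorname{diag}\left[p_I\left(\sum_{j\in I}\frac1{p_j}+\sum_{i\notin I}p_i\right)\right]. \tag{16}$$

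Here the chemical potential is essential. By the relaxed form of (7), a term with $j\le k$ or $i>k$ is at most $4np_I$. If $I$ contains some $j>k$, it omits some $i\le k$, and conversely. For such a pair, both $p_I/p_j$ and $p_Ip_i$ are at most $4np_Ip_i/p_j=4np_{I'}$, where $I'$ is obtained from $I$ by exchanging $j$ for $i$.

These exchanges are produced by the matrix units $e_{ij}$. Define the order-preserving map

$$\mathcal T(X)=\sum_{i,j}\hat e_{ij}X\hat e_{ij}^T.$$

For $X\ge0$, replacing every $e_{ij}$ by $F^{-1}e_{ij}F$ gives at most $\|F\|^2\|F^{-1}\|^2\mathcal T(X)$. Indeed, the new matrices are combinations of the old ones, with a coefficient matrix of norm $\|F\|\|F^{-1}\|$. In particular, $\mathcal T$ is the same in every orthonormal basis. In the eigenbasis, $\mathcal T(\wedge^kP)$ is diagonal with entries $kp_I+\sum p_{I'}$, the sum running over single exchanges. Eqn. (16) thus gives $N\le C\eta\,\mathcal T(\Sigma)$.

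On an interval $[j,j+1]$, let $F(t)$ be the propagator of $A+R$ from time $j$, and put $F_j=F(j+1)$. Since $Q_+\le22P$, Eqn. (8) gives $P(t)\le CF(t)P(j)F(t)^T$. Since $\operatorname{tr}Q_-P\le22n$, we have $z(t)\le Cz(j)$. Variation of constants in (15), with the property of $\mathcal T$ just noted, yields

$$\Sigma(j+1)\le(\wedge^kF_j)\left[\Sigma(j)+C_0\eta\,\mathcal T(\Sigma(j))\right](\wedge^kF_j)^T, \tag{17}$$

where $C_0$ depends only on $n$.

The bracket in (17) is an average over small kicks. Put $\beta=n\sqrt{C_0\eta}$. We may assume $\beta\le1/2$, since otherwise $\eta\ge1/C$ and (6) is trivial. Choose $g$ uniformly among the $2n^2$ matrices $1\pm\beta e_{il}$. As $e_{il}$ has rank one, $\wedge^kg=1\pm\beta\hat e_{il}$ exactly. The bracket is therefore the mean of $(\wedge^kg)\Sigma(j)(\wedge^kg)^T$. Iterating,

$$\|\Sigma(T)\|\le\|\Sigma(0)\|\max_{g_0,\dots,g_{T-1}}\left\|\wedge^k(F_{T-1}g_{T-1}\cdots F_0g_0)\right\|^2.$$

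The path $F(t)[1+(t-j)(g_j-1)]$ exhibits $F_jg_j$ as a propagator of $A+E$ with $\|E\|\le C\sqrt\eta$. By (14),

$$\Phi\le T\left[\Lambda_k(T)+\omega(C\sqrt\eta)\right]+C\gamma. \tag{18}$$

Alternatively, insert $F_j=M(j+1,j)(1+O(\eta))$ in (17) and iterate to obtain

$$\|\Sigma(l)\|\le G(l,0)^2\|\Sigma(0)\|+C\eta\sum_{j<l}G(l,j)^2\|\Sigma(j)\|.$$

The ratios $b_l=\|\Sigma(l)\|/G(l,0)^2$ then satisfy $b_l\le b_0+C\eta\sum_{j<l}K_j^2b_j$. By induction, $b_T\le b_0\prod_{j<T}(1+C\eta K_j^2)$, so that

$$\Phi\le T\Lambda_k(T)+\tfrac12\sum_{j<T}\log(1+C\eta K_j^2)+C\gamma. \tag{19}$$

Eqns. (18) and (19) also hold for $\Phi_*$, and (11) converts an upper bound on $\Phi_*$ into the matching lower bound on $\Phi$. This completes the proof of (6).

We turn now to Hamiltonian systems, for which $n=2m$ and $A=JS$, with $S$ symmetric and $J$ the standard symplectic matrix. The exponents occur in opposite pairs, so only $k\le m$ is needed. The case $k=m$ gives the sum of the positive exponents, and here more can be said. Let $W=2\rho-1$, and let $A_+$ and $A_-$ be the symmetric and antisymmetric parts of $A$. The first of Eqns. (3) reads

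$$\dot W=A_++[A_-,W]-WA_+W-2\delta W-s(1-W^2). \tag{20}$$

Since $A_+$ anticommutes with $J$ and $A_-$ commutes with it, (20) closes on the symmetric matrices that anticommute with $J$. These are traceless, so $s=0$, and only $m(m+1)$ variables remain. Let $\omega_H$ be defined as in (5), but with $E$ restricted to real Hamiltonian matrices.

*If $k=m$ and the numerical solution is computed in these variables, then in addition to (6),*

$$\left|\frac{L(T)}T-\Lambda_m(T)\right|\le C\eta\int_\eta^1\frac{\omega_H(\epsilon)}{\epsilon^2}\,d\epsilon+C\eta+\frac{C\gamma}T. \tag{21}$$

Suppose that $\omega_H(\epsilon)\le c\,(\epsilon/\eta)^\alpha\omega_H(\eta)$ for $\eta\le\epsilon\le1$ and some $\alpha<1$, as for a Hölder or logarithmic law. The integral term is then at most a constant times $\omega_H(\eta)$. This matches the lower limit $\omega_H(\eta)/2$, which applies even to a method that knows the system is Hamiltonian.

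To prove (21) we interpret the damping as an imaginary rotation, a device familiar from the Herman–Avila–Bochi formula [12]. In the present variables $PJP=J$ and $RJ=-JR$. The mirror solution has the same symmetry, by uniqueness for (20) with $s=0$ and the residual reversed.

The Hermitian matrix $\mathcal H=P+iJ$ satisfies $\mathcal HP^{-1}\mathcal H=2\mathcal H$ and $P^{-1}\mathcal H=iJ\mathcal H$. It has rank $m$, with nonzero eigenvalues $p_i+1/p_i$ for $i\le m$. Using $-JQ_-J=Q_+$, we can write (8) as

$$\dot{\mathcal H}=\mathcal A\mathcal H+\mathcal H\left[(A+R)^T-Q_-P\right],\qquad\mathcal A=A+R+iJQ_-.$$

The range of $\mathcal H$ is thus carried by the flow of $\mathcal A$. Let the columns of $\Psi$ be a basis of this range, orthonormal at $t=0$, with $\dot\Psi=\mathcal A\Psi$. The Gram matrix $\mathcal G=\Psi^\dagger P^{-1}\Psi=\Psi^\dagger iJ\Psi$ obeys

$$\dot{\mathcal G}=2\Psi^\dagger Q_-\Psi,\qquad\Psi\mathcal G^{-1}\Psi^\dagger=\mathcal H/2.$$

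It follows that

$$\frac d{dt}\log\det\mathcal G=\operatorname{tr}Q_-P,\qquad
\frac{\det\Psi^\dagger\Psi}{\det\mathcal G}=\prod_{i\le m}\frac{p_i+1/p_i}2\ge4^{-m}\det(1+P).$$

Comparison with (9) gives $\Phi\le T\Lambda_m(T;\mathcal A)+C\gamma$.

Now consider the function

$$u(\zeta)=\Lambda_m(T;A+R+\zeta JQ_-)-\Lambda_m(T;A)$$

on the upper half-disc of radius $1/(22\eta)$. It is subharmonic, because the propagator is entire in $\zeta$. On the arc, whose harmonic measure seen from $\zeta=i$ is at most $C\eta$, we have $u\le C$. On the diameter the perturbation is real and Hamiltonian, so $u(\zeta)\le\omega_H(11\eta(1+|\zeta|))$. The harmonic measure there is at most $d\zeta/[\pi(1+\zeta^2)]$. The substitution $\epsilon=11\eta(1+|\zeta|)$ now bounds $u(i)$ by the first two terms of (21). The same reasoning applies to $\Phi_*$, and (11) completes the proof.

For $m=1$ and $S=\operatorname{diag}(s_{11},s_{22})$, the setting of Ref. [2], put $w=W_{12}+iW_{11}$. The method reduces to

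$$\begin{aligned}
\dot w&=\tfrac12(s_{22}-s_{11})(1-w^2)+\left[i(s_{11}+s_{22})-2\delta\right]w,\\
\dot L&=\tfrac12(s_{22}-s_{11})\operatorname{Re}w,
\end{aligned}\tag{22}$$

with $w(0)=0$. Writing $w=e^{ia}\tanh\mu$, we find

$$\begin{aligned}
\dot\mu&=\tfrac12(s_{22}-s_{11})\cos a-\delta\sinh2\mu,\\
\dot a&=s_{11}+s_{22}-(s_{22}-s_{11})\sin a\coth2\mu.
\end{aligned}\tag{23}$$

At $\delta=0$ these are the equations of Habib and Ryne, whose preprint has $\coth\mu$ in place of $\coth2\mu$. Damped oscillators such as those of Duffing and van der Pol are also covered by (21). Subtracting $\frac12\operatorname{tr}A$ makes any $2\times2$ matrix Hamiltonian, and shifts both exponents by a known amount.

Our first application shows that the added term is needed. Take the intermittently unstable Hamiltonian

$$H=\tfrac12\xi(t)(p^2-q^2), \tag{24}$$

where $\xi$ equals 0 or 1 on each unit interval, independently and with equal probability. Here $G(t,r)=\exp\int_r^t\xi$. The positive exponent is almost surely $1/2$, and $K_j=1$ although the system is not integrally separated.

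Following the rotation mechanism of [5], divide time into blocks of integer length $\ell\ge\pi/(2\eta)$. On each block where $\xi$ vanishes throughout, add $\pi(p^2+q^2)/(4\ell)$ to $H$. This changes $A$ by at most $\eta$. Each such block makes a quarter turn, which exchanges the stable and unstable directions. Then $\log\|M\|$ is the absolute value of an alternating sum of independent, identically distributed terms of finite mean, and is $o(T)$.

Any method that is exact for the coefficients it receives now returns zero, however small $\eta$ is. This includes (23) with $\delta=0$ and the methods of Refs. [1][3][4]. In (3), the same error produces a residual of norm at most $\eta$, so by (6) our method returns $1/2+O(\eta)$.

Our second application concerns nonlinear systems, such as the beam halo model of Ref. [2], where the fiducial trajectory is itself computed with errors. Suppose the motion is confined to a compact region, with any driving phase included among the coordinates. Let $A$ be a continuous function of the state and $\nu$ an ergodic invariant measure. The sum of its $k$ largest exponents is $\bar\Lambda_k=\lim_{\tau\to\infty}\int\Lambda_k(\tau)\,d\nu$.

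We make two assumptions on the trajectories $\mathbf z_h$ computed with step $h$. First, over any window of fixed length they follow the true orbit through the starting point of the window, with an error that tends to zero uniformly as $h\to0$. Second, the upper and lower long-time averages of each continuous function along $\mathbf z_h$ tend to its $\nu$-average as $h\to0$. No shadowing is required.

*Under these assumptions,*

$$\lim_{\eta\to0}\ \limsup_{h\to0}\ \limsup_{T\to\infty}\left|\frac{L(T)}T-\bar\Lambda_k\right|=0. \tag{25}$$

To see this, apply (6) on every window $[t,t+\tau]$, with $\gamma\le C\log(1/\eta)$. Write $\omega_\tau$ for the sensitivity (5) over such a window. For fixed $\tau$, both $\Lambda_k(\tau)$ and $\omega_\tau$ depend continuously on the coefficients. Average over $t$, and let $T\to\infty$, $h\to0$ and $\tau\to\infty$ in that order. The error at fixed $\eta$ is then at most $\Omega(C\sqrt\eta)+C\eta$, where

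$$\Omega(\epsilon)=\lim_{\tau\to\infty}\int\omega_\tau(\epsilon)\,d\nu=\inf_\tau\int\left[\Lambda_k(\tau)+\omega_\tau(\epsilon)\right]d\nu-\bar\Lambda_k.$$

The second equality holds because $\tau[\Lambda_k(\tau)+\omega_\tau(\epsilon)]$ is subadditive. At fixed $\tau$, $\omega_\tau(\epsilon)$ tends to zero uniformly with $\epsilon$. Hence $\Omega(\epsilon)\to0$, which proves (25).

To conclude, Eqns. (3) give every Lyapunov exponent, with an error that is bounded for all time under worst-case numerical errors and without any assumption of separation or hyperbolicity. The method has limitations. Each $k$ needs its own copy of (3), at $O(n^3)$ operations per step, so the full spectrum costs a factor of $n$ more than with standard techniques. The bounds are a priori, their constants have not been optimized, and we report no numerical tests. We do not know whether equations of comparable size can avoid the square root in (6) for general $k$.
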